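\documentclass{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Testing Asymmetry of Bounded-Degree Graphs Requires a Linear Number of Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is asymmetric if the identity is its only automorphism. Goldreich posed the problem of determining the query complexity of testing asymmetry in the bounded-degree graph model, and proved a lower bound of roughly $\sqrt n$ for proximity parameter $O(1/\log n)$. For a small fixed proximity parameter, every answer from constant to linear remained possible.

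We show that the answer is $\Theta(n)$. The lower bound holds for adaptive testers with two-sided error, and already for connected graphs of maximum degree three. It rests on two families of graphs that cannot be told apart with $o(n)$ queries, although the graphs of one family are asymmetric and those of the other have exponentially many automorphisms.

We also determine how the complexity depends on the size of the connected components. If all components have at most $s$ vertices, where $s$ is at least a large constant times $\log n$, then $\Theta(s)$ queries are necessary and sufficient for every small fixed proximity parameter.
\end{abstract}

\section{Introduction}

The symmetries of a network tell us which of its vertices play the same role. Random graphs typically have no symmetries at all~\cite{ER63}, whereas many real networks have very large automorphism groups~\cite{MSA08}. In such networks, most symmetries come from small pieces, such as two leaves with a common neighbor, and a random sample finds them easily. It is natural to ask whether sampling always works. If a graph is so symmetric that only extensive changes can remove its symmetries, can we notice this without reading most of it?

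Property testing makes this question precise. A tester has query access to a graph. It must accept if the graph has a given property and reject if the graph is far from all graphs with the property (see the book~\cite{Gol17}). The meaning of ``query'' and ``far'' is fixed by a model. In the \emph{dense graph model} of Goldreich, Goldwasser and Ron~\cite{GGR98}, distances are measured relative to $n^2$, and testing asymmetry is almost trivial~\cite{Gol20}.

We work in the \emph{bounded-degree model} of Goldreich and Ron~\cite{GR02}. Here all degrees are at most a constant $d$, the tester reads entries of adjacency lists, and a graph is $\eps$-far from a property if more than $\eps dn$ edges must be inserted or deleted to obtain it. The query complexities of natural properties in this model cover a wide range. A constant number of queries suffices for connectivity~\cite{GR02}, minor-closed properties~\cite{BSS10} and all hyperfinite properties~\cite{NS13}. Bipartiteness has query complexity $\tilde\Theta(\sqrt n)$~\cite{GR99,GR02}, and $3$-colorability requires $\Omega(n)$ queries~\cite{BOT02}.

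Goldreich~\cite{Gol20} asked where asymmetry lies in this range and obtained two partial results. First, $\tilde\Omega(\sqrt n)$ queries are needed when $\eps=O(1/\log n)$, even if all connected components have $O(\log n)$ vertices. Second, he gave bounds for the related property of being asymmetric \emph{and} having components of size at most $s$, including a tester with $O(\sqrt n\cdot s/\eps)$ queries. For asymmetry itself and small fixed $\eps$, we are not aware of any earlier super-constant lower bound or sublinear upper bound.

\subsection{Our Results}

We settle Goldreich's problem. The property in question is the following.

\begin{definition}
An \emph{automorphism} of a graph $G$ is a permutation of its vertices that maps the edge set onto itself. The group of all automorphisms is denoted by $\Aut(G)$. The graph is \emph{asymmetric} if $|\Aut(G)|=1$.
\end{definition}

Our main result says that reading the whole input is optimal up to a constant factor.

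\begin{theorem}\label{thm:main}
There are absolute constants $\eps_0,\gamma>0$ such that the following holds for all $d\ge3$, all $0<\eps\le\eps_0/d$ and all sufficiently large $n$. Every $\eps$-tester for asymmetry of $n$-vertex graphs with degree bound $d$ makes at least $\gamma n$ queries. This remains true if the input is promised to be connected and to have maximum degree three.
\end{theorem}

The tester may be adaptive and may have two-sided error. The condition $d\ge3$ is necessary, since no graph of maximum degree at most two with more than one vertex is asymmetric. The same instances give two further lower bounds.

\begin{corollary}\label{cor:more}
Estimating $\log_2|\Aut(G)|$ within additive error $\eps_0n$ requires $\Omega(n)$ queries on connected graphs of maximum degree three. This bound and the bound $\Omega(n)$ of Theorem~\ref{thm:main} also hold for quantum algorithms.
\end{corollary}

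We then turn to inputs with small components, which are the focus of~\cite{Gol20}. One might expect a term $\sqrt n$ in the complexity, since this is roughly the cost of finding two isomorphic components. For fixed $\eps$ there is no such term. The complexity is that of reading a single component.

\begin{theorem}\label{thm:components}
Let $d\ge3$ and $s\le n$, and suppose that every connected component of the input is promised to have at most $s$ vertices.
\begin{enumerate}
\item There is an absolute constant $a$ such that, if $n\ge2$, $s\ge a\log_2n$ and $0<\eps\le\eps_0/d$, every $\eps$-tester for asymmetry makes at least $\gamma s$ queries.
\item For every $\eps\in(0,1]$ and all $n\ge n_0(\eps)$, there is an $\eps$-tester for asymmetry that makes $O(ds/\eps)$ queries.
\end{enumerate}
\end{theorem}

In both parts, distance is measured to the set of all asymmetric graphs with degree bound $d$. Goldreich's lower bound for $\eps=O(1/\log n)$ shows that the condition $n\ge n_0(\eps)$ cannot be dropped.

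\subsection{Our Techniques}

The gadgets of Cai, F\"urer and Immerman~\cite{CFI92} turn a sparse homogeneous linear system over $\F_2$ into a graph whose automorphisms are the solutions. It is easy to hide one nonzero solution in such a system. This does not help us, because a single automorphism is destroyed by a few edge changes. To get a graph that is \emph{far} from asymmetric, we have to hide a solution space of linear dimension.

We do so with a code $S\subseteq\F_q^N$ that is defined by sparse parity checks. For a vector $c\in\F_q^N$, consider the bilinear form $\sum_ic_ix_ix'_i$ on $S$. Its kernel is described by a sparse system in which only the diagonal depends on $c$. For a uniformly random $c$, the form is very likely to be nondegenerate. If $c$ is orthogonal to all coordinatewise products of two codewords, the form is zero. When these products span a code of linear distance, the two distributions of $c$ agree on every set of up to $\Omega(N)$ coordinates. A tester therefore cannot distinguish the corresponding graphs.

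It remains to find such a code with dimension $\Omega(N)$. We use functions that have low degree along three families of lines. The distance follows from expansion. The dimension cannot be bounded by counting constraints, as there are more constraints than coordinates. Instead, we start from a large space of power series and use derivatives to pass to a subspace of $Q$-th powers, where $Q$ is a large power of two. The constant terms of these series are the codewords.

For the upper bound, we show that large asymmetric components can be joined cheaply into one asymmetric graph, whether or not they are isomorphic. Hence the tester never has to compare two components.

\subsection{Other Related Work}

Asymmetry of bounded-degree graphs can be decided in polynomial time~\cite{Luk82}. Rigid structures built from linear systems go back to the multipedes of Gurevich and Shelah~\cite{GS96}; see also~\cite{NS18}. The use of dual distance for linear lower bounds in testing is standard~\cite{BOT02,BHR05}. Elek~\cite{Ele10} showed that real Betti numbers of bounded-degree complexes, which are nullities of sparse integer matrices, can be estimated with a constant number of queries. This indicates why our construction has to exploit positive characteristic.

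Our code is a Tanner code~\cite{Tan81,SS96}, and a variant of the codes that Dinur, Liu and Zhang~\cite{DLZ23} placed on the coset complexes of Kaufman and Oppenheim~\cite{KO18}. The rate of those codes for small local degree was left open in~\cite{DLZ23}. Kopparty and Tamo~\cite{KT26} obtained constant rate from low-rate local codes on other algebraic expanders, and good locally testable codes with the multiplication property were recently constructed in~\cite{GM26}. We do not claim the existence of such codes as new. We include a full proof of the version we need, which has relative distance above $1/2$. Frobenius twists of Reed--Solomon local codes also occur in~\cite{BLN26,CHLT26}. The equations behind our dimension bound are modeled on Lang's map~\cite{Lan56}, and our expansion bound is the angle argument of~\cite{DJ02,EJ10}.

\section{Preliminaries}

All graphs are finite and simple. A graph is \emph{$d$-bounded} if all its degrees are at most $d$. A query $(v,i)$ returns the $i$-th neighbor of $v$, or reports that there is none.

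\begin{definition}
A $d$-bounded graph on $n$ vertices is \emph{$\eps$-far from asymmetric} if it differs in more than $\eps dn$ edges from every asymmetric $d$-bounded graph on the same vertex set. An \emph{$\eps$-tester} for asymmetry is a randomized algorithm that is given $n$, $d$, $\eps$ and query access to a $d$-bounded graph. With probability at least $2/3$, it accepts if the graph is asymmetric and rejects if the graph is $\eps$-far from asymmetric.
\end{definition}

We will bound the distance to asymmetry with the following observation.

\begin{lemma}\label{lem:survive}
Let $G$ and $G'$ have the same vertex set, and let $F=E(G)\triangle E(G')$. If $\pi\in\Aut(G)$ fixes both endpoints of every pair in $F$, then $\pi\in\Aut(G')$.
\end{lemma}
\begin{proof}
The map $\pi$ preserves $E(G)$ and $F$, and hence $E(G)\triangle F=E(G')$.
\end{proof}

\paragraph{Codes and their products.}
Throughout the paper, we fix $r=2^8$ and $q=r^3=2^{24}$. A \emph{code} is a subspace $S\subseteq\F_q^N$. Its \emph{distance} is the least number of nonzero coordinates of a nonzero vector in $S$. Its dual $S^\perp$ is taken with respect to $\sum_ix_ix'_i$. We write $x*x'$ for the coordinatewise product, and $S*S$ for the span of all $x*x'$ with $x,x'\in S$.

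\begin{lemma}\label{lem:independent}
Let $W\subseteq\F_q^N$ be a code of distance greater than $t$. Then any $t$ coordinates of a uniform vector in $W^\perp$ are independent and uniform. Consequently, a randomized algorithm that adaptively reads at most $t$ coordinates of $c$ has the same acceptance probability for uniform $c\in W^\perp$ as for uniform $c\in\F_q^N$.
\end{lemma}
\begin{proof}
If the projection of $W^\perp$ to some $t$ coordinates were not surjective, a nonzero vector supported on these coordinates would lie in $(W^\perp)^\perp=W$. For the second statement, fix the coins of the algorithm. Each leaf of the resulting decision tree prescribes at most $t$ coordinates, so it is reached with the same probability under both distributions.
\end{proof}

\paragraph{Hasse derivatives.}
Let $x=(x_1,x_2,x_3)$ be indeterminates. For $\beta\in\mathbb Z_{\ge0}^3$, we write $|\beta|=\beta_1+\beta_2+\beta_3$. The \emph{Hasse derivatives} of a power series $f\in\F_q[[x]]$ are defined by
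\[
f(x+h)=\sum_\beta(\partial^\beta f)(x)\,h^\beta .
\]
They satisfy the product rule $\partial^\beta(fg)=\sum_{\beta'+\beta''=\beta}\partial^{\beta'}f\cdot\partial^{\beta''}g$.

Let $\delta_{j,b}=\partial^{2^be_j}$, where $e_j$ is the $j$-th unit vector. By Lucas' theorem, $\delta_{j,b}$ acts on a monomial as follows. If the binary digit of value $2^b$ in the exponent of $x_j$ is one, it changes this digit to zero. Otherwise it maps the monomial to zero. Thus the operators $\delta_{j,b}$ commute and have square zero. Moreover, if $Q$ is a power of two, a series is annihilated by all $\delta_{j,b}$ with $2^b<Q$ if and only if it is a series in $x_1^Q,x_2^Q,x_3^Q$.

\section{Hidden Kernels and Hidden Automorphisms}

This section contains the lower bounds. Section~\ref{sec:tools} provides sparse matrices whose kernels are hard to detect. Section~\ref{sec:graphs} converts them into graphs, and Section~\ref{sec:lower} derives Theorem~\ref{thm:main}, Corollary~\ref{cor:more} and the first part of Theorem~\ref{thm:components}.

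\subsection{Basic Tools}\label{sec:tools}

Call $N$ \emph{admissible} if $N=q^{3m}-1$ for some $m\ge2$ that is not divisible by three. The ratio of consecutive admissible numbers is at most $2q^6$. Our first tool is the following family of codes, which we construct in Section~\ref{sec:code}.

\begin{theorem}[Sparse Codes with Good Squares]\label{thm:code}
For every admissible $N$, there is a code $S\subseteq\F_q^N$ such that
\begin{enumerate}
\item $S^\perp$ is spanned by vectors with at most $q$ nonzero coordinates,
\item $S$ and $S*S$ have distance at least $2N/3$, and
\item $\dim S\ge N/(12q)$.
\end{enumerate}
\end{theorem}

Fix such a code. Let $H$ be an $M\times N$ matrix whose rows form a basis of $S^\perp$ and have at most $q$ nonzero entries each. For $c\in\F_q^N$, define the square matrix
\[
A_c=\begin{pmatrix}\operatorname{diag}(c)&H^{\top}\\ H&0\end{pmatrix}.
\]
Since $M\le N$, at most $(2q+1)N$ of its positions can hold a nonzero entry. Our second tool describes its kernel.

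\begin{lemma}\label{lem:kernel}
If $c\in(S*S)^\perp$, then $\dim\ker A_c=\dim S$. If $c\in\F_q^N$ is uniform, then $A_c$ is invertible with probability at least $1-1/(q-1)$.
\end{lemma}
\begin{proof}
A pair $(x,y)$ lies in $\ker A_c$ if and only if $x\in S$ and $c*x=H^\top y$. The map $H^\top$ is injective with image $S^\perp$. Hence $\ker A_c$ is isomorphic to
\[
\{x\in S: c*x\in S^\perp\}=\{x\in S: c\perp x*x'\text{ for all }x'\in S\}.
\]
For $c\in(S*S)^\perp$, this is all of $S$.

Now let $c$ be uniform, put $K=\dim S$, and fix a nonzero $x\in S$. The distance of $S$ exceeds $N/2$, so the supports of any two nonzero codewords intersect. Thus the linear map $x'\mapsto x*x'$ is injective on $S$, and $c$ is orthogonal to its image with probability $q^{-K}$. This event depends only on the line spanned by $x$. A union bound over the $(q^K-1)/(q-1)$ lines of $S$ finishes the proof.
\end{proof}

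\subsection{Kernels of Sparse Matrices Are Automorphism Groups}\label{sec:graphs}

We first rewrite the equation $A_c\xi=0$ so that $c$ only determines which variables are forced to be zero.

\begin{definition}[Parity System]
A \emph{parity system} has variables $z_1,\dots,z_p$ over $\F_2$ and a nonempty set of equations. Each equation states that three distinct variables sum to zero, and each variable occurs in some equation. For a set $P$ of variables, called \emph{pinned}, we let $\mathrm{Sol}(P)$ be the space of solutions in which all pinned variables are zero.
\end{definition}

\begin{lemma}\label{lem:parity}
There is a parity system with $O(N)$ equations and more than $N$ variables, together with sets $P_c$ for $c\in\F_q^N$, such that
\begin{itemize}
\item $\dim_{\F_2}\mathrm{Sol}(P_c)=24\dim_{\F_q}\ker A_c$, and
\item there are pairwise disjoint sets of variables, independent of $c$, such that $P_c$ consists of one variable from each set, and each of these choices depends on at most one coordinate of $c$.
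\end{itemize}
\end{lemma}
\begin{proof}
Fix a basis of $\F_q$ over $\F_2$ and regard $A_c$ as a binary matrix of order $24(N+M)$. Each entry depends on at most one coordinate of $c$. Let $\Sigma$ be the set of positions that are nonzero for at least one $c$. Then $|\Sigma|\le24^2(2q+1)N$. Every row and every column meets $\Sigma$, because some $A_c$ is invertible.

Introduce a variable $\xi_j$ for every column $j$. For every $(i,j)\in\Sigma$, introduce variables $y_{ij},y'_{ij}$ and the equation
\[
\xi_j+y_{ij}+y'_{ij}=0 .
\]
Pin $y_{ij}$ if $(A_c)_{ij}=0$, and pin $y'_{ij}$ otherwise. In either case both variables are determined by $\xi_j$, and $y_{ij}=(A_c)_{ij}\xi_j$.

For a row $i$ whose positions in $\Sigma$ are $(i,j_1),\dots,(i,j_w)$, introduce variables $u_{i,0},\dots,u_{i,w}$ and the equations
\[
u_{i,t-1}+y_{ij_t}+u_{i,t}=0\qquad(1\le t\le w).
\]
Pin $u_{i,0}$ and $u_{i,w}$. These equations can be satisfied if and only if $(A_c\xi)_i=0$, and then in exactly one way. So $\mathrm{Sol}(P_c)$ is isomorphic to the binary kernel of $A_c$. There are $2|\Sigma|$ equations. The disjoint sets are the pairs $\{y_{ij},y'_{ij}\}$ and the singletons $\{u_{i,0}\}$ and $\{u_{i,w}\}$.
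\end{proof}

Now consider any parity system with $p$ variables and $e$ equations, listed in a fixed order. Note that $3\le p\le3e$. Its \emph{base graph} has five types of vertices.
\begin{enumerate}
\item The \emph{spine} is a path $a_1,\dots,a_p$.
\item For each $j$, there is a \emph{root} $b_j$, which is adjacent to $a_j$.
\item For each $j$ and each $\alpha\in\F_2$, there is a \emph{rail}. This is a path with one vertex $(j,\alpha,E)$ for every equation $E$ containing $z_j$, in the fixed order. Its first vertex is adjacent to $b_j$.
\item Each rail vertex $(j,\alpha,E)$ is adjacent to its own \emph{port} $[j,\alpha,E]$.
\item For each equation $E$, say on $z_j,z_{j'},z_{j''}$, and each of its four solutions $(\alpha,\alpha',\alpha'')$, there is a \emph{middle vertex}. It is adjacent to $[j,\alpha,E]$, $[j',\alpha',E]$ and $[j'',\alpha'',E]$.
\end{enumerate}
The ports and middle vertices form the gadget of~\cite{CFI92}. The base graph is connected and all its degrees are two or three. It has at most $22e$ vertices and $33e$ edges.

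Next we make the types visible. Replace each edge $uv$ by a path $u,\langle u,v\rangle,\langle v,u\rangle,v$. To each new vertex $\langle u,v\rangle$, attach a pendant path with $2\cdot\mathrm{type}(u)$ further vertices. We call this path a \emph{tail of $u$}.

Finally, let $P$ be a set of pinned variables, let $J\subseteq\{2,\dots,p\}$, and let $n'\ge800e$. We obtain the graph $G(P,J,n')$ by lengthening some tails.
\begin{itemize}
\item For each $z_j\in P$, add one vertex to the tail at $\langle u,b_j\rangle$, where $u$ is the first vertex of the rail with indices $j$ and $\alpha=0$.
\item For each $j\in J$, add one vertex to the tail at $\langle a_j,b_j\rangle$.
\item Extend the tail at $\langle a_1,b_1\rangle$ until the graph has exactly $n'$ vertices.
\end{itemize}
Before the last step there are at most $22e+22\cdot33e+2p\le754e$ vertices. So the last tail ends up with more than ten vertices, and it is the only such tail. The graph $G(P,J,n')$ is connected and $3$-bounded.

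\begin{lemma}\label{lem:graph}
The graph $G=G(P,J,n')$ has the following properties.
\begin{enumerate}
\item There is a group isomorphism $\zeta\mapsto\pi_\zeta$ from $\mathrm{Sol}(P)$ to $\Aut(G)$.
\item For every vertex $v$, there are at most three variables such that $\pi_\zeta(v)=v$ whenever $\zeta$ is zero on them.
\item If $J'\ne J$, then $G$ is not isomorphic to any $G(P,J',n'')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\zeta\in\mathrm{Sol}(P)$. Define $\pi_\zeta$ on the base graph as follows. It fixes the spine and the roots. It replaces $\alpha$ by $\alpha+\zeta_j$ in all rail vertices and ports of $z_j$. It adds the restriction of $\zeta$ to the label of each middle vertex. This is an automorphism of the base graph. It respects the lengths of all tails, because $\zeta$ vanishes on $P$, and so it extends uniquely to $G$. The map $\zeta\mapsto\pi_\zeta$ is an injective homomorphism. The images of both ends of a base edge are determined by at most three coordinates of $\zeta$, and both ends are fixed if these coordinates vanish. This proves the second statement.

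Now let $\pi$ be an isomorphism from $G$ to $G(P,J',n'')$. Repeatedly deleting leaves removes exactly the tails. Among the remaining vertices, the base vertices are those to which no tail was attached. Hence $\pi$ induces an automorphism of the base graph that respects the lengths of tails, and $\pi$ is determined by it. Every base vertex has at least two tails, of which at most one was lengthened. Its shortest tail therefore reveals its type, and $\pi$ preserves types.

Only $a_1$ has a tail with more than ten vertices. So $\pi$ fixes $a_1$, hence the whole spine, and hence all roots. Comparing the tails at $\langle a_j,b_j\rangle$ gives $J'=J$, which proves the third statement.

The rails are the components of the subgraph induced by the vertices of type three. Since $b_j$ is fixed, its two rails are either both fixed or exchanged. Thus there is $\zeta_j\in\F_2$ such that $\pi$ maps $(j,\alpha,E)$ to $(j,\alpha+\zeta_j,E)$ for all $\alpha$ and $E$, and likewise for the ports. The middle vertex of $E$ with label $(0,0,0)$ is mapped to a middle vertex adjacent to the three ports $[j,\zeta_j,E]$ with $z_j$ in $E$. Hence $\zeta$ satisfies $E$. If $z_j\in P$, the lengthened tail distinguishes its two rails, so $\zeta_j=0$. Middle vertices are determined by their neighbors. Therefore every automorphism of $G$ equals $\pi_\zeta$ for some $\zeta\in\mathrm{Sol}(P)$.
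\end{proof}

\subsection{Every Tester Needs as Many Queries as a Component Has Vertices}\label{sec:lower}

We treat all component sizes at once, up to constant factors. The connected case is $s=n$.

\begin{lemma}\label{lem:family}
There is an absolute constant $a$ with the following property. Let $n\ge2$ and $a\log_2n\le s\le n$. Then there are $N\ge s/a$, a code $W\subseteq\F_q^N$ of distance at least $2N/3$, and $3$-bounded graphs $G_c$ for $c\in\F_q^N$ on a common set of $n$ vertices, such that
\begin{enumerate}
\item $G_c$ has $\lceil n/s\rceil$ components, each with at most $s$ vertices,
\item the adjacency list of each vertex depends on at most one coordinate of $c$,
\item for uniform $c\in\F_q^N$, the graph $G_c$ is asymmetric with probability at least $0.99$, and
\item for every $c\in W^\perp$, we have $\log_2|\Aut(G_c)|\ge2n/(qa)$, and $G_c$ differs from every asymmetric graph on its vertex set in at least $n/(3qa)$ edges.
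\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda$ be an absolute constant such that the number $e$ of equations in Lemma~\ref{lem:parity} satisfies $800e\le\Lambda N$. Let $N$ be the largest admissible number with $\Lambda N\le\lfloor s/2\rfloor$. If $a$ is large enough, then $N$ exists and $N\ge s/a\ge\log_2n$. Take $S$ from Theorem~\ref{thm:code}, put $W=S*S$, and take the parity system and the sets $P_c$ from Lemma~\ref{lem:parity}.

Let $g=\lceil n/s\rceil$. Since $s/2\le n/g\le s$, we can write $n=n_1+\dots+n_g$ with $\lfloor s/2\rfloor\le n_i\le s$. The system has $p>N$ variables, so $2^{p-1}\ge n\ge g$ and we can choose distinct sets $J_1,\dots,J_g\subseteq\{2,\dots,p\}$. Let $G_c$ be the disjoint union of the graphs $G(P_c,J_i,n_i)$. The first statement is immediate.

In each component, only the extra vertices for the pinned variables are attached in a way that depends on $c$. We name these vertices by the disjoint sets of Lemma~\ref{lem:parity}. Then the vertex set does not depend on $c$. The neighbor of each extra vertex depends on at most one coordinate, and no tail is a candidate for two extra vertices. Sorting all adjacency lists by a fixed order of the vertices gives the second statement.

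If $A_c$ is invertible, then by Lemmas~\ref{lem:parity} and~\ref{lem:graph} the components of $G_c$ are asymmetric and pairwise non-isomorphic. So $G_c$ is asymmetric, and the third statement follows from Lemma~\ref{lem:kernel}.

Let $c\in W^\perp$. Then $D:=\dim\mathrm{Sol}(P_c)=24\dim S\ge2N/q$, and
\[
\log_2|\Aut(G_c)|\ge gD\ge\frac ns\cdot\frac{2N}{q}\ge\frac{2n}{qa}.
\]
Let $G'$ be an asymmetric graph on the same vertex set. Call a vertex \emph{touched} if it is an endpoint of a pair in $E(G_c)\triangle E(G')$. Suppose that some component of $G_c$ has fewer than $D/3$ touched vertices. By Lemma~\ref{lem:graph}, fewer than $D$ linear conditions on $\zeta\in\mathrm{Sol}(P_c)$ ensure that $\pi_\zeta$ fixes all of them. Some nonzero $\zeta$ meets these conditions. Extend $\pi_\zeta$ by the identity on the other components. By Lemma~\ref{lem:survive}, it is a nontrivial automorphism of $G'$, a contradiction. Hence at least $gD/3$ vertices are touched, and the two graphs differ in at least $gD/6\ge n/(3qa)$ edges.
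\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and the first part of Theorem~\ref{thm:components}]
Put $\eps_0=1/(4qa)$ and $\gamma=1/(2a)$, and let $\eps\le\eps_0/d$. Suppose that an $\eps$-tester makes fewer than $\gamma s\le N/2$ queries, and run it on the graphs $G_c$ of Lemma~\ref{lem:family}. For uniform $c\in\F_q^N$, it accepts with probability at least $0.99\cdot2/3$. For $c\in W^\perp$, the graph $G_c$ is $\eps$-far from asymmetric, so the tester accepts with probability at most $1/3$. But each query can be answered by reading one coordinate of $c$. By Lemma~\ref{lem:independent}, the two acceptance probabilities are equal, a contradiction. Theorem~\ref{thm:main} is the case $s=n$, in which $G_c$ is connected.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:more}]
Take $s=n$. An estimate with additive error $\eps_0n$ distinguishes $\log_2|\Aut(G_c)|=0$ from $\log_2|\Aut(G_c)|\ge8\eps_0n$, so the same argument applies. The acceptance probability of a quantum algorithm with $t$ queries is a linear combination of functions that each depend on at most $2t$ oracle entries~\cite{BBCMW01}. Each such function depends on at most $2t$ coordinates of $c$. For $t<N/3$, Lemma~\ref{lem:independent} shows that its expectation is the same under both distributions.
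\end{proof}

\subsection{Proof of Theorem~\ref{thm:code}}\label{sec:code}

We define the code, bound its distance, and then bound its dimension. Recall that we work in characteristic two. Indices in $\{1,2,3\}$ are read cyclically.

\paragraph{The code.}
Let $N=q^{3m}-1$ be admissible and put $\ell=3m$. Choose an irreducible polynomial of degree $m$ over $\F_r$. It remains irreducible over $\F_q$, since $\gcd(m,3)=1$. Let $\theta\ne0$ be a root. We identify the field $R=\F_q[\theta]$ with $\F_q^m$ through the basis $1,\theta,\dots,\theta^{m-1}$. On $V=R^3=\F_q^\ell$, define linear maps by
\[
E_1(\rho_1,\rho_2,\rho_3)=(\rho_2,0,0),\quad
E_2(\rho_1,\rho_2,\rho_3)=(0,\rho_3,0),\quad
E_3(\rho_1,\rho_2,\rho_3)=(0,0,\theta\rho_1).
\]
These are $\ell\times\ell$ matrices with entries in $\F_r$, and
\begin{equation}\label{eq:E}
E_i^2=0,\qquad E_{i+1}E_i=0 .
\end{equation}
Let $U_i(t)=I+tE_i$, so that $U_i(t)U_i(t')=U_i(t+t')$. For $t\in\F_q$, these matrices permute the set $\Omega=V\setminus\{0\}$, which has $N$ elements.

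Let $\mathcal T_k$ be the space of functions $f\colon\Omega\to\F_q$ such that, for every $w\in\Omega$ and $i\in\{1,2,3\}$, the function
\begin{equation}\label{eq:line}
t\longmapsto f\bigl(U_i(t^{r^{i-1}})w\bigr)\qquad(t\in\F_q)
\end{equation}
is given by a polynomial of degree at most $k$. We set $k=\lfloor q/36\rfloor$ and $S=\mathcal T_k$. The condition for one pair $(w,i)$ is linear and involves at most $q$ values of $f$. This proves the first statement of the theorem. Clearly, both $S$ and $S*S$ are contained in $\mathcal T_{2k}$.

\paragraph{The distance.}
We let invertible matrices act on $\mathbb C^\Omega$ by permuting coordinates. Let $P_i$ be the average of the operators $U_i(t)$ over $t\in\F_q$. It is an orthogonal projection. Put $\Delta=\sum_{i=1}^3(I-P_i)$.

\begin{claim}\label{cl:gap}
The kernel of $\Delta$ consists of the constant functions, and every nonzero eigenvalue of $\Delta$ is at least $1/2$.
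\end{claim}
\begin{proof}
The kernel consists of the functions that are invariant under the group $\Gamma$ generated by all $U_i(t)$. For $i\ne j$, let $R_{ij}$ be the additive group of all $\rho\in R$ for which $\Gamma$ contains the elementary $3\times3$ matrix with entry $\rho$ at position $(i,j)$. Then $\F_q\subseteq R_{12}\cap R_{23}$ and $\theta\in R_{31}$. Taking commutators gives $R_{ij}R_{jl}\subseteq R_{il}$ for distinct $i,j,l$. In particular, $1\in R_{13}$ and $\theta\in R_{21}\cap R_{32}$, so all six groups are nonzero. Moreover, $\theta R_{12}\subseteq R_{12}R_{23}R_{32}\subseteq R_{12}$, and hence $R_{12}=R$. Since $R$ is a field, $R_{ij}=R$ implies $R_{il}=R_{lj}=R$. So all six groups equal $R$, and $\Gamma=\mathrm{SL}_3(R)$. This group is transitive on $\Omega$, which proves the first assertion.

Let $j=i+1$, $Z=E_iE_j$ and $\lambda=q^{-1/2}$. By~\eqref{eq:E}, the matrices $I+uZ$ with $u\in\F_q$ form a group that commutes with all $U_i(t)$ and $U_j(t)$, and
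\[
U_i(t')U_j(t)=(I+t'tZ)\,U_j(t)U_i(t').
\]
Decompose $\mathbb C^\Omega$ into orthogonal subspaces, on each of which $I+uZ$ acts as $\chi(u)$ for an additive character $\chi$ of $\F_q$. These subspaces are invariant under $P_i$ and $P_j$.

If $\chi$ is trivial, then $P_i$ and $P_j$ commute on the subspace, so the eigenvalues of $\Delta_i:=2I-P_i-P_j$ there lie in $\{0,1,2\}$. If $\chi$ is nontrivial, then $P_iU_j(t)P_i=\chi(t't)P_iU_j(t)P_i$ for all $t'$, so this operator vanishes for $t\ne0$. Thus $P_iP_jP_i=P_i/q$ and $\|P_i+P_j\|\le1+\|P_iP_j\|\le1+\lambda$ on the subspace. In both cases, every nonzero eigenvalue of $\Delta_i$ is at least $1-\lambda$. Hence $\Delta_i^2\succeq(1-\lambda)\Delta_i$, and
\[
\Delta^2=\sum_{i=1}^3\Delta_i^2-\Delta\succeq2(1-\lambda)\Delta-\Delta=(1-2\lambda)\Delta .
\]
Since $1-2\lambda\ge1/2$, the claim follows.
\end{proof}

Let $T$ be the support of a nonzero $f\in\mathcal T_{2k}$. For $w\in T$, the function~\eqref{eq:line} is nonzero at $t=0$, so it has at most $2k$ zeros. As $t\mapsto t^{r^{i-1}}$ permutes $\F_q$, we get $(P_i1_T)(w)\ge1-2k/q$. With Claim~\ref{cl:gap}, this gives
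\[
\frac12\,|T|\Bigl(1-\frac{|T|}N\Bigr)\le\langle1_T,\Delta1_T\rangle\le\frac{6k}q|T|\le\frac{|T|}6 .
\]
Hence $|T|\ge2N/3$, which proves the second statement of the theorem.

\paragraph{The dimension.}
For a vector $v$, let $v^{(r)}$ denote its entrywise $r$-th power. This operation commutes with the matrices $E_i$, whose entries lie in $\F_r$. Consider the equations
\begin{equation}\label{eq:lang}
v_i=U_i(x_i)\,v_{i+1}^{(r)}\qquad(i=1,2,3)
\end{equation}
for vectors $v_1,v_2,v_3\in\F_q[[x]]^\ell$. At $x=0$, their solutions are exactly the triples
\[
(w_1,w_2,w_3)=(w,\,w^{(r^2)},\,w^{(r)}),\qquad w\in V .
\]
Each such triple is the constant term of a unique solution. Indeed, let $\mathfrak m=(x_1,x_2,x_3)$. If two triples agree modulo $\mathfrak m^j$ with $j\ge1$, then the corresponding right-hand sides of~\eqref{eq:lang} agree modulo $\mathfrak m^{rj}$. This gives uniqueness, and it gives existence by iterating from the constant triple. The same argument applies when some of the $x_i$ are set to zero.

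We collect these solutions in the product ring $\mathcal O=\F_q[[x]]^V$, whose elements are families $f=(f_w)_{w\in V}$ of power series. Thus each of the $3\ell$ entries of $v_1,v_2,v_3$ is now an element of $\mathcal O$, whose component at $w$ comes from the solution belonging to $w$. Derivatives act componentwise.

Give each entry of each $v_i$ weight $1$, and give each $x_i$ weight $r-1$. Let $B_D\subseteq\mathcal O$ be the $\F_q$-span of all monomials in these elements of weight at most $D$. Note that $B_DB_{D'}\subseteq B_{D+D'}$. A monomial $v^\alpha$ in the entries of the $v_i$ is \emph{reduced} if all its exponents are less than $r$. There are $r^{3\ell}=|V|$ reduced monomials.

\begin{claim}\label{cl:basis}
The reduced monomials form a basis of $\mathcal O$ over $\F_q[[x]]$. The monomials $x^\beta v^\alpha$ of weight at most $D$ with $v^\alpha$ reduced form a basis of $B_D$ over $\F_q$.
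\end{claim}
\begin{proof}
The constant term of $v^\alpha$ at $w$ is a monomial in the $\ell$ coordinates of $w$. The entries of $\alpha$ are the base-$r$ digits of its exponents. In this way we obtain each monomial with all exponents less than $q$ exactly once, and these monomials form a basis of the functions $V\to\F_q$. So the square matrix $((v^\alpha)_w)_{w,\alpha}$ is invertible modulo $\mathfrak m$, and hence over $\F_q[[x]]$. This proves the first assertion and the linear independence in the second.

Equation~\eqref{eq:lang} is equivalent to $v_{i+1}^{(r)}=v_i+x_iE_iv_i$. Using it to replace an $r$-th power does not increase the weight, and it lowers the degree in the $v_i$. Repeating this expresses every element of $B_D$ in terms of the stated monomials.
\end{proof}

The next claim is the key estimate. Its bound does not depend on $\ell$.

\begin{claim}\label{cl:derivative}
For all $\beta$ and $D$, we have $\partial^\beta B_D\subseteq B_{D+2|\beta|}$.
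\end{claim}
\begin{proof}
We show by induction on $|\beta|\ge1$ that all entries of $\partial^\beta v_i$ lie in $B_{2|\beta|-1}$. Substituting $x+h$ for $x$ in~\eqref{eq:lang} gives
\[
\sum_\beta(\partial^\beta v_i)h^\beta=(I+x_iE_i+h_iE_i)\sum_\mu(\partial^\mu v_{i+1})^{(r)}h^{r\mu}.
\]
Since $E_i^2=0$, equation~\eqref{eq:lang} implies $E_iv_{i+1}^{(r)}=E_iv_i$. So the term $\mu=0$ equals $v_i+h_iE_iv_i$. Apart from $\beta=0$, it contributes only to $\beta=e_i$, with entries in $B_1$. A term $\mu\ne0$ contributes only to $\beta=r\mu$ and $\beta=r\mu+e_i$. In both cases $|\mu|<|\beta|$. By induction, the contribution has weight at most
\[
(r-1)+r(2|\mu|-1)=2r|\mu|-1\le2|\beta|-1 .
\]
This completes the induction. Also, $\partial^\beta x_i\in\{0,1\}$ for $\beta\ne0$. Hence $\partial^\beta$ raises the weight of each generator by at most $2|\beta|$, and the claim follows from the product rule.
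\end{proof}

Let $Q$ be a power of $q$ so large that $Q/(r-1)-3\ell\ge Q/r$.

\begin{claim}\label{cl:descent}
There is a subspace $L\subseteq B_{7Q}$ of dimension at least $|V|/(6q)$ such that every component of every $f\in L$ is a series in $x_1^Q,x_2^Q,x_3^Q$.
\end{claim}
\begin{proof}
A reduced monomial has weight at most $3\ell(r-1)$. So $B_Q$ contains $x^\beta v^\alpha$ whenever $v^\alpha$ is reduced and $|\beta|\le Q/r$. There are at least $(Q/r)^3/6$ such $\beta$. By Claim~\ref{cl:basis},
\[
\dim B_Q\ge\frac{|V|\,Q^3}{6q}.
\]
Start with $L=B_Q$ and process the $3\log_2Q$ operators $\delta=\delta_{j,b}$ with $2^b<Q$ one at a time. In each step, replace $L$ by whichever of $L\cap\ker\delta$ and $\delta L$ has the larger dimension. This retains at least half of the dimension. The new space is annihilated by $\delta$, since $\delta^2=0$. It is still annihilated by the earlier operators, since they commute with $\delta$. By Claim~\ref{cl:derivative}, the step raises the bound on the weight by at most $2\cdot2^b$.

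In total, the dimension drops by a factor of at most $Q^3$, and the weight grows by at most $6(Q-1)$. The final space is annihilated by all the operators, as required.
\end{proof}

For $f\in L$, let $\bar f\colon V\to\F_q$ be its constant term, that is, $\bar f(w)=f_w(0)$.

\begin{claim}\label{cl:injective}
The linear map $f\mapsto\bar f$ is injective on $L$.
\end{claim}
\begin{proof}
By Claim~\ref{cl:basis}, we can write $f=\sum_\alpha g_\alpha(x)v^\alpha$ with reduced monomials $v^\alpha$ and polynomials $g_\alpha$ of degree at most $7Q/(r-1)<Q$. If $\bar f=0$, then every $f_w$ lies in the ideal $(x_1^Q,x_2^Q,x_3^Q)$. The matrix $((v^\alpha)_w)$ is invertible over $\F_q[[x]]$, so every $g_\alpha$ lies in this ideal too. The degree bound forces $g_\alpha=0$.
\end{proof}

\begin{claim}\label{cl:local}
For every $f\in L$, the restriction of $\bar f$ to $\Omega$ lies in $\mathcal T_k$.
\end{claim}
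\begin{proof}
Fix $w\in\Omega$ and $i\in\{1,2,3\}$, and let $z$ be a new indeterminate. Consider the substitution
\begin{equation}\label{eq:axis}
x_i=z^q+z,\quad x_j=0\ \ (j\ne i),\quad
v_i=U_i(z)w_i,\quad v_{i-1}=v_i^{(r)},\quad v_{i-2}=v_i^{(r^2)} .
\end{equation}
It satisfies~\eqref{eq:lang}. This is clear for the indices $i-1$ and $i-2$. For the index $i$, we have $v_{i+1}^{(r)}=v_i^{(q)}=U_i(z^q)w_i$ and $U_i(z^q+z)U_i(z^q)=U_i(z)$. Note also that $v_1=U_i(z^{r^{i-1}})w$ under this substitution.

Write $f$ as a polynomial of weight at most $7Q$ in the $x_j$ and the entries of the $v_j$. Applying~\eqref{eq:axis} to this polynomial gives a polynomial $\phi(z)$. Each entry of each $v_j$ has degree at most $r^2\le q/(r-1)$ in $z$, and $x_i$ has degree $q$ and weight $r-1$. Hence
\[
\deg\phi\le\frac{7Qq}{r-1}\le\frac{Qq}{36}.
\]

Let $\sigma(y)=y+y^q+y^{q^2}+\cdots$. Then $\sigma(y)^q+\sigma(y)=y$ and $\sigma(z^q+z)=z$. For $t\in\F_q$, put $z=t+\sigma(y)$ in~\eqref{eq:axis}. We obtain a power series solution of~\eqref{eq:lang} with $x=ye_i$, whose constant term belongs to the point $w(t)=U_i(t^{r^{i-1}})w$. By uniqueness of such solutions,
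\begin{equation}\label{eq:restrict}
f_{w(t)}(ye_i)=\phi(t+\sigma(y)).
\end{equation}
The left-hand side is a series in $y^Q$. Taking $t=0$ and $y=z^q+z$ shows that $\phi(z)$ is a series in $(z^q+z)^Q=z^{qQ}+z^Q$. Thus $\phi(z)=\psi(z^Q)$ for a polynomial $\psi$ of degree at most $k$. Finally, $t^Q=t$ for $t\in\F_q$. Setting $y=0$ in~\eqref{eq:restrict} therefore gives $\bar f(w(t))=\psi(t)$ for all $t\in\F_q$, which is the condition defining $\mathcal T_k$.
\end{proof}

Restricting functions from $V$ to $\Omega$ loses at most one dimension. By Claims~\ref{cl:descent}, \ref{cl:injective} and~\ref{cl:local},
\[
\dim S\ge\frac{N+1}{6q}-1\ge\frac N{12q},
\]
where we used $N\ge12q$. This proves the third statement, and with it Theorem~\ref{thm:code}. \qed

\section{Do Small Components Make Asymmetry Easier to Test?}

A graph is asymmetric exactly if its components are asymmetric and pairwise non-isomorphic. Our lower bound exploits the first condition. We now show that, for fixed $\eps$, the second condition matters only for components of constant size.

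\begin{proof}[Proof of the second part of Theorem~\ref{thm:components}]
Let $\eta=\eps/6$. If $s\ge\eta n$, the tester reads the whole graph with $dn\le ds/\eta$ queries. So assume $s<\eta n$, and let $n$ be large enough that $\eta n\ge3$.

Call a component \emph{good} if it is asymmetric and has at least $1/\eta$ vertices, and \emph{bad} otherwise. The tester samples $\lceil2/\eta\rceil$ vertices uniformly and independently, and explores their components by breadth-first search. It accepts if and only if all these components are good. This takes $O(ds/\eps)$ queries.

Suppose that $G$ is asymmetric. Then its bad components have fewer than $1/\eta$ vertices and are pairwise non-isomorphic. Their total size is therefore bounded by a function of $\eta$. For $n\ge n_0(\eps)$, the sample misses them with probability at least $2/3$, and the tester accepts. For graphs that are far from asymmetric, we use the following claim.

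\begin{claim}\label{cl:repair}
If at most $\eta n$ vertices of $G$ lie in bad components, then $G$ is not $\eps$-far from asymmetric.
\end{claim}
\begin{proof}
Let $X$ consist of the vertices in bad components, and add good components to $X$ until $|X|\ge4\eta n$. Then $|X|\le5\eta n<n$. Let $G_1,\dots,G_g$ be the components outside $X$. They are good, so $1\le g\le\eta n$. In particular, $|X|\ge2s+g+3$.

Delete all edges inside $X$ and insert a path $y_1,\dots,y_{|X|}$ through $X$. If $G_j$ has a vertex of degree less than $d$, call one such vertex $u_j$. Otherwise $G_j$ is $d$-regular and contains a cycle, and we delete an edge $u_ju'_j$ of this cycle. In both cases, insert the edge $u_jy_{s+1+j}$. The resulting graph $G'$ is $d$-bounded. The number of changes is at most
\[
\frac{d|X|}2+|X|+2g\le\Bigl(\frac{5d}2+7\Bigr)\eta n\le\eps dn .
\]

We show that $G'$ is asymmetric. For each leaf, consider the longest path that starts at it and uses only vertices of degree at most two. This path has $s+1$ vertices for $y_1$ and at least $s+2$ vertices for $y_{|X|}$. For any other leaf, it stays inside some $G_j$ and has at most $s$ vertices. Hence every $\pi\in\Aut(G')$ fixes $y_1$ and $y_{|X|}$. These two vertices are joined by a unique path, so $\pi$ fixes $X$ pointwise.

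It follows that $\pi$ fixes each $u_j$ and maps the vertex set of $G_j$ onto itself. If the edge $u_ju'_j$ was deleted, then $u'_j$ is the only vertex of $G_j$ that has degree $d-1$ in $G'$, so it is fixed as well. By Lemma~\ref{lem:survive}, the restriction of $\pi$ is an automorphism of the original component $G_j$. As $G_j$ is asymmetric, $\pi$ is the identity.
\end{proof}

If $G$ is $\eps$-far from asymmetric, then by Claim~\ref{cl:repair} more than $\eta n$ vertices lie in bad components. The tester samples one of them, and rejects, with probability at least $1-e^{-2}>2/3$.
\end{proof}

\section{Conclusions}

For every degree bound $d\ge3$ and every small fixed proximity parameter, testing asymmetry takes $\Theta(n)$ queries. On inputs with components of size at most $s$, where $s\ge a\log_2n$, it takes $\Theta(s)$ queries. So even an exponentially large automorphism group can be invisible to every algorithm with sublinear query complexity. The constant $\eps_0$ in our proof is very small, and we have not tried to optimize it. It would be interesting to know, for each $d$, the largest proximity parameter for which a linear number of queries is needed.

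\end{document}
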